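\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Nb}{\overline N}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dens}{dens}
\numberwithin{equation}{section}

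\title[Common zeros of differentially algebraic functions]{Common zeros of differentially algebraic functions\\ and the ramification of Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the common zeros of meromorphic solutions of arbitrary algebraic differential equations are, up to a set of arbitrarily small density, zeros of a function that is algebraic over the differential field of each of them. We also show that the first, second and fourth Painlev\'e transcendents have ramification index zero at every finite value and every small function, with one classical exception. For the first equation the known bounds were $1/6$ and $5/12$ respectively. Finally, two first Painlev\'e transcendents that share one value are equal.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Shapiro \cite{Sha} predicts that two exponential polynomials with infinitely many common zeros have a common factor. It follows from Schanuel's conjecture \cite{DMT}. Much more is known unconditionally if one assumes a positive proportion of common zeros, in the sense of Nevanlinna theory. The theorems of Yamanoi \cite{Yam} and of Noguchi, Winkelmann and Yamanoi \cite{NWY} treat functions on a semi-abelian variety evaluated along an entire curve (see also \cite{LW,GSW} for tori, the latter with slowly growing coefficients). These results rely on the group structure, and one of their main consequences is that multiple zeros are rare.

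\medskip

For solutions of other nonlinear differential equations much less is known, even about multiple zeros. The classical test case is given by the Painlev\'e equations
\begin{align}
w''&=6w^2+z, \tag{I}\\
w''&=2w^3+zw+\alpha, \tag{II}\\
2ww''&=w'^2+3w^4+8zw^3+4(z^2-\alpha)w^2+2\beta, \tag{IV}
\end{align}
all of whose solutions are meromorphic in $\C$. The frequency of multiple $a$-points is measured by the \emph{ramification index}
\[
\vartheta(a,w)=\liminf_{r\to\infty}\frac{N\big(r,\frac1{w-a}\big)-\Nb\big(r,\frac1{w-a}\big)}{T(r,w)}.
\]
Its study for these equations goes back to Schubart and Wittich in the 1950s. For (I) one has $\vartheta(a,w)\le 1/6$ when $a\in\C$, and Shimomura \cite{Shi} proved $\vartheta(a,w)\le 5/12$ when $a$ is a small function. There are similar bounds for constant values in (II) and (IV); see \cite[Chapter 3]{GLS} and \cite{CF}. To our knowledge, the true value of these indices has not been determined.

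\medskip

In this article we treat common zeros for all algebraic differential equations, and we determine these indices. Let $f_1,\dots,f_q$ be nonzero meromorphic functions on $\C$, not all rational, and put $T(r)=\sum T(r,f_i)$. We write $S(r)$ for a quantity that is $o(T(r))$ outside a set of finite measure. Let $F\supseteq\C(z)$ be a differential field of meromorphic functions $a$ with $T(r,a)=S(r)$; the main example is $F=\C(z)$. We write $F\langle f\rangle$ for the field generated over $F$ by $f$ and its derivatives, and $\Nb(r,Z)$ for the counting function of a discrete set $Z$.

\begin{mainthm}\label{th:A}
Assume that each $f_i$ satisfies a nontrivial algebraic differential equation over $F$. Let $Z$ be the set of common zeros of $f_1,\dots,f_q$, and let $M$ be the field of elements of $F\langle f_1,\dots,f_q\rangle$ that are algebraic over every $F\langle f_i\rangle$. Then, for every $\varepsilon>0$, there exists a nonzero $h\in M$ such that
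\[
\Nb\big(r,Z\setminus h^{-1}(0)\big)\le\varepsilon\,T(r)
\]
outside a set of finite measure. In particular, if $M$ is algebraic over $F$, then $\Nb(r,Z)=S(r)$.
\end{mainthm}

There is no assumption on the order of the equations or on their singularities. The last assertion applies, for instance, when $F\langle f_1\rangle$ and $F\langle f_2\rangle$ are algebraically independent over $F$.

We call \emph{Painlev\'e transcendent} a solution $w$ of (I), (II) or (IV) such that $w$ and $w'$ are algebraically independent over $\C(z)$. This includes every solution of (I). For (II) and (IV) it excludes only the rational solutions and those of Airy or Weber--Hermite type, which exist for special parameters.

\begin{mainthm}\label{th:B}
Let $w$ be a Painlev\'e transcendent and let $a$ be a meromorphic function, possibly constant, with $T(r,a)=S(r,w)$. In the case of {\rm(IV)} with $\beta=0$, assume that $a\not\equiv0$. Then
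\[
N\Big(r,\frac1{w-a}\Big)-\Nb\Big(r,\frac1{w-a}\Big)=S(r,w),
\qquad\text{and so}\qquad \vartheta(a,w)=0 .
\]
\end{mainthm}

In the excluded case it is well known that every zero of $w$ is double. Theorems \ref{th:A} and \ref{th:B} also lead to a unicity theorem with a single value. For results on Painlev\'e transcendents that share several values with a meromorphic function, see \cite{LT}.

\begin{mainthm}\label{th:C}
Let $w$ be a Painlev\'e transcendent, let $g$ be a nonconstant meromorphic function that is differentially algebraic over $\C(z)$, and let $a,b\in\C\cup\{\infty\}$. Then either $w$ is algebraic over $\C(z)\langle g\rangle$, or
\begin{equation}\label{eq:C}
\Nb\big(r,\,w^{-1}(a)\cap g^{-1}(b)\big)=o\big(T(r,w)+T(r,g)\big)
\end{equation}
outside a set of finite measure. If $w$ and $g$ are distinct solutions of {\rm(I)}, then \eqref{eq:C} holds. In particular, two solutions of {\rm(I)} that share one value, ignoring multiplicities, are equal.
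\end{mainthm}

\begin{remark}
In Theorem \ref{th:A} the function $h$ may have zeros outside $Z$. The theorem says nothing about sparse sets of common zeros, so it does not decide Shapiro's conjecture itself. It becomes false if one drops the differential equations or counts multiplicities (Example \ref{ex:sharp}).
\end{remark}

The main point of the proofs is that a set of zeros of positive density determines a \emph{divisorial} valuation of the differential field. In Section \ref{sec:fields} we prove a preliminary lemma on intersections of subfields. In Section \ref{sec:generic} we construct the valuation from the Taylor expansion at a ``generic zero'', and we show by means of an auxiliary polynomial that it is divisorial. This gives a bound for multiple zeros in Section \ref{sec:mult}.

Theorem \ref{th:A} is proved in Section \ref{sec:main}. The displacement $t$ from a generic common zero lies in the completion of each field $F\langle f_i\rangle$, and this forces the valuation to be nontrivial on $M$. In Section \ref{sec:appl} we deduce Theorems \ref{th:B} and \ref{th:C} and give some examples.

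\subsection{Connections with the second main theorem}
As Silverman \cite{Sil} observed in the arithmetic setting, bounds for greatest common divisors are instances of Vojta's conjecture for blow-ups. The analytic form of that conjecture is a second main theorem for entire curves. For surfaces it has recently been obtained by Guo, Hou and Xie \cite{GHX}, while in higher dimension it is open. The curve $(z,w,w')$ attached to a Painlev\'e transcendent is Zariski dense in a threefold, and the curves in Theorem \ref{th:A} have closures of arbitrary dimension. Our proofs use no second main theorem and no asymptotic description of the solutions.

\section{Setting and notation}\label{sec:setting}

\subsection{Differential fields}
We use the standard notation of Nevanlinna theory \cite{Hay}. Let $f_1,\dots,f_q$, $T(r)$ and $F$ be as in Theorem \ref{th:A}, and put
\[
L=F\langle f_1,\dots,f_q\rangle,\qquad n=\trdeg(L/F).
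\]
The field extension $L/F$ is finitely generated. A meromorphic function $a$ is \emph{small} if $T(r,a)=S(r)$. Small functions form a differential field, and a meromorphic function that is algebraic over this field is small. Hence $n\ge1$. By the lemma on the logarithmic derivative, every $s\in L$ satisfies $T(r,s)=O(T(r))$ outside a set of finite measure.

By the differential primitive element theorem \cite[Chapter II, \S8]{Kol}, a finitely generated differentially algebraic extension of a nonconstant differential field of characteristic zero is differentially generated by one element. Thus $L=F\langle u\rangle$ for some $u$. For any such $u$, the functions $u,\dots,u^{(n-1)}$ are algebraically independent over $F$, and there is an irreducible $P\in F[U_0,\dots,U_n]$ with
\begin{equation}\label{eq:P}
P(u,\dots,u^{(n)})=0,\qquad \frac{\partial P}{\partial U_n}(u,\dots,u^{(n)})\ne0 .
\end{equation}

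\subsection{Density}
For a closed discrete set $Z\subset\C$ we put
\[
\Nb(r,Z)=\int_1^r\#\{p\in Z:|p|\le \rho\}\,\frac{d\rho}{\rho}.
\]
The \emph{density} $\dens(Z)$ is the infimum of the $\varepsilon>0$ such that $\Nb(r,Z)\le\varepsilon T(r)$ outside a set of finite measure. It is monotone and subadditive. By a diagonal argument, $\dens(Z)=0$ if and only if $\Nb(r,Z)=S(r)$. The zeros and poles of a nonzero small function have density zero.

\begin{lemma}\label{lem:fmt}
Let $s_1,\dots,s_k\in L$. There exists $C>0$ such that, if $D,m\ge1$ and $s\ne0$ is a polynomial of degree at most $D$ in $s_1,\dots,s_k$ with coefficients in $F$, then
\[
\dens\{p:\ord_p s\ge m\}\le CD/m .
\]
\end{lemma}

\begin{proof}
The first main theorem gives $N(r,1/s)\le T(r,s)+O(1)\le D\sum T(r,s_i)+S(r)$.
\end{proof}

\begin{definition}
A nonempty family $\calI$ of subsets of $Z$ is a \emph{closed ideal} if it is stable under taking subsets and finite unions, and has the following property: if for every $\varepsilon>0$ the set $\Sigma\subseteq Z$ is covered by a member of $\calI$ and a set of density at most $\varepsilon$, then $\Sigma\in\calI$.
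\end{definition}

The subsets of $Z$ of density zero form the smallest closed ideal.

\subsection{Painlev\'e transcendents}
We need the following known results, which are used only in Section \ref{sec:appl}.

\begin{theorem}\label{th:irr}
\begin{enumerate}
\item[(i)] Let $w$ be a Painlev\'e transcendent and let $E\supseteq\C(z)$ be a differential field of meromorphic functions. Then either $w$ is algebraic over $E$, or $w,w'$ are algebraically independent over $E$.
\item[(ii)] If $w_1\ne w_2$ are solutions of {\rm(I)}, then $w_1,w_1',w_2,w_2'$ are algebraically independent over $\C(z)$.
\end{enumerate}
\end{theorem}

For (I) these are theorems of Nishioka \cite{Ni1,Ni2}. For (II) and (IV), part (i) follows from the classification of invariant curves over arbitrary differential extensions of $\C(z)$ in \cite{NO,UW}: all of these curves are already defined over $\C(z)$.

\begin{lemma}\label{lem:contact}
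If $w_1\ne w_2$ solve the same equation {\rm(I)}, {\rm(II)} or {\rm(IV)}, then $\ord_p(w_1-w_2)\le4$ for every $p\in\C$.
\end{lemma}

\begin{proof}
A solution with a pole at $p$ is determined by its leading Laurent coefficient together with the coefficient of $(z-p)^4$, $(z-p)^3$ or $(z-p)^2$ respectively \cite[\S1]{Ste}. A solution that is holomorphic at $p$ is determined by its $2$-jet. This is clear for (I) and (II). For (IV), differentiation gives the regular equation
\[
w'''=6w^2w'+4w^2+12zww'+4zw+4(z^2-\alpha)w' .\qedhere
\]
\end{proof}

\section{Intersections of subfields}\label{sec:fields}

The next lemma says that the foliation generated by finitely many algebraic fibrations is again an algebraic fibration. It is a form of the quotient by chains of subvarieties, which goes back to Campana \cite{Cam}. We include a proof.

\begin{lemma}\label{lem:lie}
Let $L_1,\dots,L_q$ be intermediate fields of $L/F$, and let $M$ be the field of elements of $L$ that are algebraic over every $L_i$. Let $\calG$ be the smallest $L$-subspace of $\Der(L/F)$ that contains every $\Der(L/L_i)$ and is closed under the Lie bracket. Then $\calG=\Der(L/M)$.
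\end{lemma}

\begin{proof}
We may replace $F$ and the $L_i$ by their algebraic closures in $L$. Then $L_i$ is the field of constants of $\Der(L/L_i)$, and $M=\bigcap L_i$ is that of $\calG$. We have $\calG\subseteq\Der(L/M)$, so we must show that $\trdeg(L/M)\le\rho$, where $\rho=\dim_L\calG$. All these objects commute with tensoring by an algebraic closure $\overline F$ of $F$. Since $\overline F$ has the cardinality of the continuum, it is isomorphic to $\C$. We may therefore treat $L$ as the function field of a complex variety.

Choose a smooth affine variety $U$ with function field $L$ such that $\calG$ comes from an involutive subbundle of $T_U$ of rank $\rho$, and each inclusion $L_i\subseteq L$ comes from a smooth surjective morphism $\pi_i\colon U\to B_i$ with irreducible fibres. Write $x\sim y$ if $x$ and $y$ can be joined by a chain of fibres of the $\pi_i$. Reading the index of $\pi$ modulo $q$, let
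\[
C_k=\{(x_0,\dots,x_k)\in U^{k+1}:\pi_j(x_{j-1})=\pi_j(x_j)\text{ for }1\le j\le k\}.
\]
The map $C_k\to C_{k-1}$ is smooth and surjective with irreducible fibres, so $C_k$ is irreducible. The closures of the images of the $C_k$ under $(x_0,x_k)$ form an increasing sequence of irreducible subvarieties of $U\times U$. Hence they are eventually equal to one variety $\Gamma$, which is the closure of the relation $\sim$. Equivalent points lie on the same leaf of $\calG$, and a leaf is a countable union of manifolds of dimension $\rho$. As the image of $C_k$ contains a dense open subset of $\Gamma$ for large $k$, we get
\begin{equation}\label{eq:Gamma}
\dim\Gamma\le\dim U+\rho .
\end{equation}

Let $J\subset L\otimes_\C\C[U]$ be the $L$-span of the ideal of $\Gamma$. Since $\Gamma$ contains the diagonal, it dominates both factors, and the quotient by $J$ is a domain with fraction field $\C(\Gamma)$. Let $\delta$ be a regular vector field tangent to the fibres of $\pi_i$. If $G$ vanishes on $\Gamma$ and $x\sim y$, then $G(\cdot,y)$ vanishes on the fibre of $\pi_i$ through $x$, so $(\delta\otimes1)G$ vanishes at $(x,y)$. It follows that $J$ is stable under $\delta\otimes1$ for every $\delta\in\Der(L/L_i)$.

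Fix a $\C$-basis of $\C[U]$. The space $J$ is spanned by its nonzero elements of minimal support, which we normalize to have one coefficient equal to $1$. By minimality these elements are killed by all the above operators, so they lie in $M\otimes\C[U]$. Therefore $J$ is stable under $\delta\otimes1$ for every $\delta\in\Der(L/M)$. Each such $\delta$ thus extends to a derivation of $\C(\Gamma)$ that kills the function field of the second factor. Linearly independent derivations have linearly independent extensions. Hence $\trdeg(L/M)\le\dim\Gamma-\dim U$, and we conclude by \eqref{eq:Gamma}.
\end{proof}

\section{The expansion at a generic zero}\label{sec:generic}

This section contains the main technical result of the paper. We keep the setting of Section \ref{sec:setting}.

\begin{proposition}\label{prop:generic}
Let $Z$ be a set of zeros of a nonzero element of $L$, and let $\calI$ be a closed ideal of subsets of $Z$ with $Z\notin\calI$. Then there exist a subset $\Sigma\subseteq Z$ with $\Sigma\notin\calI$, a field $K$, and an embedding $\varphi\colon L\to K((t))$ with $\varphi(s')=\frac{d}{dt}\varphi(s)$, such that the valuation $v=\ord_t\circ\,\varphi$ has the following properties.
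\begin{enumerate}
\item[(a)] For every nonzero $s\in L$, the set $\{p\in\Sigma:\ord_ps\ne v(s)\}$ belongs to $\calI$.
\item[(b)] The valuation $v$ is trivial on $F$, and its residue field is $K$.
\item[(c)] The field $K$ is finitely generated over $F$, of transcendence degree $n-1$.
\end{enumerate}
\end{proposition}

The proof has two classical ingredients. One is Hurwitz's recursion for power series solutions at a singular point (see \cite{DL}). The other is an auxiliary polynomial, as in the Schneider--Lang method and in algebraicity criteria for leaves of foliations \cite{Bos}. Eremenko \cite{Ere} used the scarcity of local expansions to classify meromorphic solutions, in a case where there are only finitely many such expansions.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
We start with $\Sigma=Z$ and replace it several times by a subset that is not in $\calI$. A property holds \emph{almost everywhere} if it holds on $\Sigma$ outside a member of $\calI$.

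Let $L=F\langle u\rangle$. Shrinking $\Sigma$, and replacing $u$ by $1/u$ if necessary, we may assume that $u$ is holomorphic on $\Sigma$. Take $P$ as in \eqref{eq:P} and let $d$ be its degree. After removing a set of density zero, the coefficients of $P$ are holomorphic on $\Sigma$ too. Put
\[
a_i=\frac{\partial P}{\partial U_i}(u,\dots,u^{(n)}),\qquad c_k=\frac{u^{(k)}}{k!},\qquad A_k=F[c_0,\dots,c_k],\qquad A=\bigcup_k A_k .
\]
Then $A$ is a differential ring with fraction field $L$, and each of its elements is holomorphic almost everywhere.

By Lemma \ref{lem:fmt}, the density of $\{p:\ord_pa_n>e\}$ tends to zero as $e\to\infty$. Since $\calI$ is closed, we may assume that $\ord_pa_n=e$ is constant on $\Sigma$. The integer $\nu=\min_i(\ord_pa_i-i)$ then lies between $-n$ and $e-n$, and we may assume that it is constant as well. Set
\[
k_0=e+n+1,\qquad \ell(k)=k-k_0,\qquad I(k)=\sum_{i=0}^n\lambda_i\,k(k-1)\cdots(k-i+1),
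\]
where $\lambda_i=a_i^{(\nu+i)}/(\nu+i)!$ if $\nu+i\ge0$, and $\lambda_i=0$ otherwise. The $\lambda_i$ are polynomials over $F$ of degree at most $d$ in $c_0,\dots,c_{k_0}$. By the definition of $\nu$, they have no common zero on $\Sigma$.

\step{1}{Let $k_1\ge k_0$. For every $k>k_1$ there is an identity
\begin{equation}\label{eq:rec}
I(k)\,c_k=\sum b_{k;j_1,\dots,j_\mu}\,c_{j_1}\cdots c_{j_\mu}
\end{equation}
valid at every point of $\Sigma$. The sum runs over $\mu\ge0$ and $j_1,\dots,j_\mu>k_1$ with $\ell(j_1)+\dots+\ell(j_\mu)<\ell(k)$, and the $b$'s are polynomials over $F$ of degree at most $d$ in $c_0,\dots,c_{k_1}$.}

\begin{proof}
For $p\in\Sigma$ write $u(p+t)=u_0+y$, where $u_0=\sum_{j\le k_1}c_j(p)t^j$. Expand \eqref{eq:P} in powers of $y,\dots,y^{(n)}$ and take the coefficient of $t^{k+\nu}$. The Taylor coefficients at $p$ of a coefficient $a$ of $P$ are the values at $p$ of the functions $a^{(j)}/j!\in F$. We therefore obtain a polynomial relation among the $c_j(p)$ with $j>k_1$. Its coefficients are the values at $p$ of polynomials over $F$ in $c_0,\dots,c_{k_1}$, which have degree at most $d$ and do not depend on $p$.

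In the part that is linear in $y$, the factor of $y^{(i)}$ is congruent to $a_i(p+t)$ modulo $t^{k_1+1-n}$, and $k_1+1-n>e\ge\nu+i$. This factor is therefore $\lambda_i(p)t^{\nu+i}+O(t^{\nu+i+1})$. So the linear part contributes $I(k)c_k$ and multiples of the $c_j$ with $k_1<j<k$.

A product $c_{j_1}\cdots c_{j_\mu}$ with $\mu\ge2$ occurs only if $\sum(j_l-n)\le k+\nu\le k+e-n$. In this case
\[
\sum\ell(j_l)=\sum(j_l-n)-\mu(e+1)\le k-e-n-2=\ell(k)-1 .\qedhere
\]
\end{proof}

Let $\pp=\pp(\Sigma)$ be the ideal of elements of $A$ that vanish almost everywhere. We have $\pp\cap F=0$.

\step{2}{After shrinking $\Sigma$, there exists $k_1\ge k_0$ such that $I(k)\notin\pp$ for all $k>k_1$, and every element of $A\setminus\pp$ is nonzero almost everywhere.}

\begin{proof}
Fix $k$. Since $A_k$ is noetherian, we can choose, among the subsets of $\Sigma$ that are not in $\calI$, one for which $\pp\cap A_k$ is maximal. Replace $\Sigma$ by it. Then every $s\in A_k\setminus\pp$ is nonzero almost everywhere, for otherwise its zero set in $\Sigma$ would give a larger ideal. In particular $\pp\cap A_k$ is prime, and it does not change when $\Sigma$ is shrunk further.

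We do this first with $k=k_0$. Some $\lambda_i$ is not in $\pp$, so $I$ reduces to a nonzero polynomial over the domain $A_{k_0}/(\pp\cap A_{k_0})$. Choose $k_1\ge k_0$ larger than all its integer roots, and repeat the procedure with $k=k_1$. For $k>k_1$ the function $I(k)$ is nonzero almost everywhere. By \eqref{eq:rec}, any element of $A$ becomes congruent modulo $\pp$ to an element of $A_{k_1}$ after multiplication by a product of such functions. The last assertion follows.
\end{proof}

The ideal $\pp$ is now prime. Let $K$ be the fraction field of $A/\pp$, and denote reduction modulo $\pp$ by a bar. By \eqref{eq:rec} we have $K=F(\bar c_0,\dots,\bar c_{k_1})$. Consider the Taylor homomorphism
\[
\varphi\colon A\to K[[t]],\qquad \varphi(s)=\sum_{j\ge0}\overline{s^{(j)}}\;\frac{t^j}{j!}.
\]

\step{3}{The map $\varphi$ is injective, and its extension to $L$ satisfies {\rm(a)} and {\rm(b)}.}

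\begin{proof}
Suppose that $s\ne0$ and $\varphi(s)=0$. Then for every $m$ we have $\ord_ps\ge m$ almost everywhere. Since $\calI$ is closed, Lemma \ref{lem:fmt} gives $\Sigma\in\calI$, a contradiction.

If $s\in A$ and $v(s)=j$, then $s,\dots,s^{(j-1)}\in\pp$ and $s^{(j)}\notin\pp$. By Step 2, $\ord_ps=j$ almost everywhere. Taking quotients we get (a). The valuation is trivial on $F$ because $\pp\cap F=0$. Its residue field is a subfield of $K$ that contains $A/\pp$, which gives (b).
\end{proof}

It remains to compute the transcendence degree of $K$. Let $V_D\subset A$ be the space of polynomials over $F$ of degree at most $D$ in $u,\dots,u^{(n-1)}$. Its dimension over $F$ is $\binom{D+n}{n}$.

\step{4}{For every $m\ge1$ there exists $\Pi_m\in K^\times$ with the following property. If $Q\in V_D$ and $\gamma$ is one of the first $m$ coefficients of $\varphi(Q)$, then $\Pi_m\gamma$ is a polynomial over $F$ in $\bar c_0,\dots,\bar c_{k_1}$ of degree at most $D+dm(2+\log m)$.}

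\begin{proof}
For $j>k_1$, call \emph{fraction of index $j$} an element $\bar b/\bar I(j)$, where $b$ is a polynomial over $F$ of degree at most $d$ in $c_0,\dots,c_{k_1}$. We claim that, for $k>k_1$, the element $\bar c_k$ is a sum of products of at most $\ell(k)$ fractions, of which at most $\ell(k)/\ell(j)$ have index $j$, for each $j$. This follows by induction from \eqref{eq:rec}. Indeed, each term has at most $1+\sum\ell(j_l)\le\ell(k)$ factors. Exactly one has index $k$, none has a larger index, and an index $j<k$ occurs at most $\sum\ell(j_l)/\ell(j)$ times.

Now $\varphi(F)\subseteq F[[t]]$ and $\varphi(u)=\sum\bar c_kt^k$. Hence $\gamma$ is an $F$-linear combination of products of at most $D$ elements $\bar c_k$, in which the indices $k>k_1$ satisfy $\sum\ell(k)\le\sum(k-n)<m$. By the claim, the product of the factors with $k>k_1$ is a sum of products of at most $m$ fractions, of which at most $\lfloor m/\ell(j)\rfloor$ have index $j$. All denominators are therefore cleared by
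\[
\Pi_m=\prod_{j>k_1}\bar I(j)^{\lfloor m/\ell(j)\rfloor}.
\]
This product has at most $m(1+\log m)$ factors, each of degree at most $d$, and the bound follows.
\end{proof}

\step{5}{We have $\trdeg(K/F)=n-1$.}

\begin{proof}
A nonzero element of $L$ vanishes on $\Sigma$, so $v$ is nontrivial by (a). Hence $\trdeg(K/F)\le n-1$. Suppose that $\trdeg(K/F)\le n-2$. Then the polynomials of degree at most $R$ in $\bar c_0,\dots,\bar c_{k_1}$ span an $F$-space of dimension $O(R^{n-2})$.

Fix an integer $N\ge1$ and put $m=ND$. Let $V_D^j=\{Q\in V_D:v(Q)\ge j\}$. Taking the coefficient of $t^j$ in $\varphi(Q)$ is an $F$-linear map $V_D^j\to K$ with kernel $V_D^{j+1}$. For $j<m$, Step 4 shows that its image has dimension $O_N((D\log D)^{n-2})$. Therefore
\[
\dim_FV_D^m\ge\binom{D+n}{n}-O_N\big(D^{n-1}(\log D)^{n-2}\big),
\]
which is positive for large $D$. So there is a nonzero $Q\in V_D$ with $v(Q)\ge ND$. By (a) and Lemma \ref{lem:fmt}, the set $\Sigma$ is covered by a member of $\calI$ and a set of density at most $C/N$, where $C$ does not depend on $N$. As $N$ is arbitrary, we get $\Sigma\in\calI$, a contradiction.
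\end{proof}

This proves (c) and completes the proof of Proposition \ref{prop:generic}.
\end{proof}

\section{Multiple zeros at regular points}\label{sec:mult}

Let $x=(x_1,\dots,x_n)$ be meromorphic functions, let $T(r)=\sum T(r,x_i)$, and let $F\supseteq\C(z)$ be a differential field of small functions. We assume that the $x_i$ are algebraically independent over $F$ and satisfy a system
\[
\Delta(x)\,x_i'=R_i(x),\qquad \Delta,R_1,\dots,R_n\in F[X_1,\dots,X_n],\quad\Delta\ne0 .
\]
A point $p\in\C$ is \emph{regular} if all $x_i$ are holomorphic at $p$ and $\ord_p\Delta(x)=0$.

\begin{theorem}\label{th:mult}
Let $G,H\in F[X_1,\dots,X_n]$ be nonzero.
\begin{enumerate}
\item[(i)] If $G$ and $H$ are coprime, the regular common zeros of $G(x)$ and $H(x)$ have density zero.
\item[(ii)] If $G$ has no repeated factor, the regular multiple zeros of $G(x)$ have density zero.
\end{enumerate}
\end{theorem}

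The passage from (i) to (ii) is the argument used for polynomials in $S$-units by Corvaja and Zannier \cite{CZ} and, with nonconstant coefficients, by Capuano and Turchet \cite[Section 4]{CT}.

\begin{proof}
(i) Suppose that the set $Z$ in question has positive density. We apply Proposition \ref{prop:generic} to $L=F(x)$ and the ideal of sets of density zero. By (a),
\[
v(x_i)\ge0,\qquad v(\Delta(x))=0,\qquad v(G(x))>0,\qquad v(H(x))>0.
\]
Let $\bar x\in K^n$ be the residue of $x$. The ring $F[x,1/\Delta(x)]$ is stable under differentiation, and its elements have residues in $F(\bar x)$. For $s$ in this ring, the coefficient of $t^j$ in $\varphi(s)$ is the residue of $s^{(j)}/j!$. Hence $\varphi(L)\subseteq F(\bar x)((t))$, and $K=F(\bar x)$ by (b). But $\bar x$ is a common zero of the coprime polynomials $G$ and $H$. So $\trdeg(K/F)\le n-2$, contrary to (c).

(ii) Let $G=G_1\cdots G_k$ be a factorization into irreducible polynomials; the case $G\in F$ is trivial. Let $G_j^{\partial}$ be obtained from $G_j$ by differentiating its coefficients, and put
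\[
G_j^*=\Delta\, G_j^{\partial}+\sum_iR_i\frac{\partial G_j}{\partial X_i},\qquad\text{so that}\qquad G_j^*(x)=\Delta(x)\cdot\big(G_j(x)\big)'.
\]
We may discard the poles of any finitely many elements of $F$. If $G_j$ divides $G_j^*$, the logarithmic derivative of $G_j(x)$ is then holomorphic at the remaining regular points, so $G_j(x)$ has no zeros there. Therefore every remaining regular multiple zero of $G(x)$ is a common zero either of two distinct $G_j(x)$, or of $G_j(x)$ and $G_j^*(x)$ with $G_j\nmid G_j^*$. In both cases (i) applies.
\end{proof}

\begin{corollary}
Let $w$ be a meromorphic solution of $w^{(n)}=R(z,w,\dots,w^{(n-1)})$, where $R$ is a polynomial. If $w,\dots,w^{(n-1)}$ are algebraically independent over $\C(z)$, then $\vartheta(a,w)=0$ for every $a\in\C$.
\end{corollary}

\begin{proof}
Take $F=\C(z)$ and $x=(w,\dots,w^{(n-1)})$. Every $a$-point is regular, so the multiple ones have density zero by Theorem \ref{th:mult}. If $R(z,a,0,\dots,0)\not\equiv0$, all but finitely many of them have multiplicity at most $n$. Otherwise the constant $a$ is a solution, and all multiplicities are less than $n$ by the uniqueness theorem.
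\end{proof}

\section{Common zeros and common subfields}\label{sec:main}

We now combine Lemma \ref{lem:lie} with Proposition \ref{prop:generic}.

\begin{proposition}\label{prop:common}
Let $\varphi$ and $v$ be as in Proposition \ref{prop:generic}. Let $L_1,\dots,L_q$ be differential subfields of $L$ containing $F$, and let $M$ be the field of elements of $L$ that are algebraic over every $L_i$. If $v$ is nontrivial on every $L_i$, then it is nontrivial on $M$.
\end{proposition}

\begin{proof}
We identify $L$, and with it $F$, with its image under $\varphi$. We first show that $t$ lies in the closure of each $L_i$. Take $s\in L_i^\times$ with $v(s)\ne0$. Then $\tau_2=v(s)\,s/s'$ belongs to $L_i$ and equals $t+O(t^2)$. If $\tau_k=t+ct^k+O(t^{k+1})$ with $k\ge2$, then $\tau_k/\tau_k'=t-(k-1)ct^k+O(t^{k+1})$. Hence
\[
\tau_{k+1}=\frac1k\Big((k-1)\tau_k+\frac{\tau_k}{\tau_k'}\Big)=t+O(t^{k+1}).
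\]
This defines a sequence in $L_i$ that converges to $t$. In particular $L$ contains an element $x$ with $v(x)=1$. By (b), the field $K((t))$ is the completion of $L$.

Suppose that $v$ is trivial on $M$. By (c) there are $y_1,\dots,y_{n-1}\in L$ of valuation zero whose residues form a transcendence basis of $K/F$. Since $M$ embeds in the residue field, we can choose them to include a transcendence basis of $M/F$. By Hensel's lemma, a finite extension $K'$ of $F(y_1,\dots,y_{n-1})$ inside $K[[t]]$ maps isomorphically onto $K$, and $K((t))=K'((x))$.

The field $K'((x))$ carries the continuous derivations $\partial/\partial x$ and $\partial/\partial y_j$. They preserve $F(x,y_1,\dots,y_{n-1})$, and hence also its finite extension $L$. Their restrictions form a basis of $\Der(L/F)$. Thus every $\delta\in\Der(L/F)$ has a unique continuous extension $\hat\delta$ to $K((t))$.

The set $\{\delta\in\Der(L/F):\hat\delta\,t=0\}$ is an $L$-subspace that is closed under the Lie bracket. It contains each $\Der(L/L_i)$, because $t$ is a limit of elements of $L_i$. By Lemma \ref{lem:lie} it contains $\Der(L/M)$, and in particular $\partial/\partial x$. This is impossible: $t$ is a uniformizer of $K'((x))$, so $\partial t/\partial x\ne0$.
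\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $\calI$ be the family of subsets $\Sigma\subseteq Z$ such that, for every $\varepsilon>0$, there is a nonzero $h\in M$ with $\dens(\Sigma\setminus h^{-1}(0))<\varepsilon$. We must show that $Z\in\calI$.

If $h_1,h_2\in M^\times$ and $c\in\C$ avoids a suitable countable set, then $(h_1^{-1}+ch_2^{-1})^{-1}$ is an element of $M^\times$ that vanishes at all zeros of $h_1$ and of $h_2$. So $\calI$ is stable under finite unions, and it follows from its definition that it is a closed ideal.

Suppose that $Z\notin\calI$, and take $\Sigma$ and $v$ from Proposition \ref{prop:generic}. By (a) we have $v(f_i)>0$ for every $i$. Proposition \ref{prop:common}, with $L_i=F\langle f_i\rangle$, gives $h\in M^\times$ with $v(h)>0$. By (a) again, $\Sigma\setminus h^{-1}(0)\in\calI$. Since also $\Sigma\cap h^{-1}(0)\in\calI$, we obtain $\Sigma\in\calI$, a contradiction.

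Finally, if $M$ is algebraic over $F$, every $h\in M^\times$ is small. Its zeros then have density zero, and so $\dens(Z)=0$.
\end{proof}

\begin{remark}
If $F=\C(z)$ and the given functions have finite order, Lemma \ref{lem:fmt} holds with $\dens(Z)$ replaced by $\limsup \Nb(r,Z)/T(r)$. The same proofs then give Theorems \ref{th:A} and \ref{th:mult} for all large $r$, with no exceptional set.
\end{remark}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{th:B}]
In the case of (IV) with $a\equiv0$ and $\beta\ne0$, we have $w'^2=-2\beta\ne0$ at every zero of $w$, and there is nothing to prove. So we assume that $a\not\equiv0$ in the case of (IV).

We have $T(r,w')\le 2T(r,w)+S(r,w)$. Let $F$ be the field of all functions that are small with respect to $w$. Since $w$ is not algebraic over $F$, Theorem \ref{th:irr}(i) shows that $w,w'$ are algebraically independent over $F$. We are therefore in the setting of Section \ref{sec:mult} with $x=(w,w')$, where $\Delta=1$ for (I) and (II), and $\Delta=2X_1$ for (IV). A zero of $w-a$ that is not regular is a pole of $a$ or, in the case of (IV), a zero of $a$. By Theorem \ref{th:mult}(ii) with $G=X_1-a$, the set $Z$ of all multiple zeros of $w-a$ satisfies
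\begin{equation}\label{eq:Z}
\Nb(r,Z)=S(r,w).
\end{equation}

It remains to bound the multiplicities. If $a$ solves the same equation as $w$, they are at most $4$ by Lemma \ref{lem:contact}, and we are done. Otherwise, write the equation as $\Phi(w)=0$ with $\Phi$ a differential polynomial, and put $y=w-a$. Expanding $\Phi(a+y)=0$, we find that the nonzero small function $\Phi(a)$ is a linear combination of nonconstant monomials in $y,y',y''$, with coefficients $b_1,\dots,b_k\in F^\times$. At $p\in Z$ each of these monomials has order at least $\ord_py-2$. Hence
\[
\ord_py\le2+\max\{0,\ord_p\Phi(a)\}+\sum_j\max\{0,-\ord_pb_j\}.
\]
Summing over $Z$ and using \eqref{eq:Z}, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
We apply Theorem \ref{th:A} with $F=\C(z)$, $f_1=w-a$ and $f_2=g-b$, where $w-\infty$ and $g-\infty$ mean $1/w$ and $1/g$. If \eqref{eq:C} fails, then $M$ is not algebraic over $\C(z)$. Since $M$ is algebraic over $\C(z,w,w')$, the functions $w,w'$ are algebraically dependent over $M$. Moreover $M$ is a differential field, being an intersection of relative algebraic closures of differential fields. By Theorem \ref{th:irr}(i), $w$ is algebraic over $M$, and hence over $\C(z)\langle g\rangle$. For distinct solutions of (I), this is excluded by Theorem \ref{th:irr}(ii).

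Every solution $w$ of (I) has only double poles, and its proximity function at every value $a\in\C\cup\{\infty\}$ is $O(\log r)$ \cite[Chapter 3]{GLS}. Together with Theorem \ref{th:B} this gives
\[
\Nb(r,w^{-1}(a))\ge\tfrac12T(r,w)+S(r,w).
\]
If two solutions $w,g$ share the value $a$, the left side of \eqref{eq:C} with $b=a$ is therefore at least $(\frac14+o(1))(T(r,w)+T(r,g))$ outside a set of finite measure. Hence $w=g$.
\end{proof}

We end with an explicit consequence of Theorem \ref{th:A}, and with two examples that show its limits.

\begin{example}
Let $g\ne0$ be a meromorphic function, differentially algebraic over $\C(z)$, with $T(r,g)=O(r)$. If $g$ vanishes on a set of integers of positive upper density, then $e^{2\pi iz}$ is algebraic over $\C(z)\langle g\rangle$. Indeed, apply Theorem \ref{th:A} to $g$ and $e^{2\pi iz}-1$. The counting function of the common zeros is at least a positive multiple of $r$ on a set of infinite measure. So $M$ contains an element that is transcendental over $\C(z)$ and algebraic over $\C(z,e^{2\pi iz})$.

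In the same way, if $T(r,g)=O(r^2)$ and $g$ vanishes on a subset of positive upper density of a lattice, then the function $\wp$ of that lattice is algebraic over $\C(z)\langle g\rangle$.
\end{example}

\begin{example}\label{ex:sharp}
The functions $\sin\pi z$ and $\Gamma/\Gamma'$ have characteristic $O(r)$ and vanish at all negative integers. By H\"older's theorem, their differential fields are algebraically independent over $\C(z)$. So every $f_i$ in Theorem \ref{th:A} has to be differentially algebraic.

Next, let $f$ be a nonzero entire function with $f'/f=\pi z^2\cot\pi z$, and let $g=fe^{z^3}$. Both have characteristic $O(r^3)$ and vanish to order $k^2$ at each integer $k$. Counted with multiplicity, their common zeros thus have counting function comparable to $r^3$. The field $F=\C(z,\cot\pi z)$ consists of small functions and contains $f'/f$ and $g'/g$. It contains no product $f^jg^k$ with $(j,k)\ne(0,0)$, so $F\langle f\rangle=F(f)$ and $F\langle g\rangle=F(g)$ are algebraically independent over $F$ by the Kolchin--Ostrowski theorem. Hence Theorem \ref{th:A} does not hold with multiplicities.
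\end{example}

\end{document}
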